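\documentclass[letterpaper,UKenglish,numberwithinsect]{lipics-v2018}

\usepackage{microtype}
\usepackage{tikz}

\newcommand{\mypar}[1]{\medskip\noindent{\sffamily\bfseries #1.}}
\newcommand{\SETH}{\textsc{SETH}}
\newcommand{\YES}{\textsc{Yes}}
\newcommand{\NO}{\textsc{No}}
\newcommand{\OV}{\textsc{Orthog}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\dF}{d_F}
\newcommand{\ddF}{d_{dF}}
\newcommand{\doF}{d_{\vec{F}}}
\newcommand{\dodF}{d_{d\vec{F}}}

\title{Optional Letters Say: A Short Proof that the Fr\'echet Distance is Hard in One Dimension}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof that the Fr\'echet Distance is Hard in One Dimension}
\authorrunning{Claude}
\Copyright{Claude}
\ArticleNo{0}
\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

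\begin{abstract}
	We give a short proof of the theorem of Buchin, Ophelders, and Speckmann that approximating the Fr\'echet distance of one-dimensional curves within a factor below~$3$ is as hard as the Orthogonal Vectors problem.
	We first encode the vectors as two words, one of which has optional letters, and then replace each letter by one of five fixed curves.
	The reduction takes linear time, and its analysis needs no free space diagrams.
	The same curves serve for the continuous and the discrete distance.
	We also recover the lower bound for the partial Fr\'echet distance between curves of imbalanced sizes.
\end{abstract}

\section{Introduction}

	The \emph{Fr\'echet distance} of two curves is the smallest separation that two points can maintain while each traverses its curve without backtracking.
	For polygonal curves it can be computed in roughly quadratic time, both in the continuous~\cite{AG95} and in the discrete setting~\cite{EM94}, and later exact algorithms save only polylogarithmic factors (see~\cite{CH26}).
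	Bringmann~\cite{Bri14} explained this by a reduction from satisfiability to curves in the plane.
	Bringmann and Mulzer~\cite{BM16} then treated the discrete distance on the line, for approximation factors below~$1.399$.

	Buchin, Ophelders, and Speckmann~\cite{BOS19} proved that on the line, a strongly subquadratic algorithm with any fixed approximation factor below~$3$ would yield a strongly subquadratic algorithm for \emph{Orthogonal Vectors}.
	Their theorem covers the continuous as well as the discrete distance, and it has turned out to be sharp.
	Van der Horst and Ophelders~\cite{HO26} attain factor~$3$ on the line in strongly subquadratic time.
	Blank and Driemel~\cite{BD24} compute the continuous distance on the line faster if one curve is much shorter than the other.
	For such imbalanced curves, Blank~\cite{Bla26} gave a new reduction, which reaches factor~$2$ for the discrete distance on the line and uses the plane for the continuous distance.

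	To our knowledge, the original proof is still the only one for the continuous distance on the line, and the only one that reaches factor~$3$ there.
	It uses more than a dozen gadgets.
	For \NO-instances it assembles a long cut through the free space diagram, parts of which are specified by pictures, and for the discrete distance it adds a subdivision argument based on critical values.

	\mypar{Our results}
	We prove the same theorem by separating the geometry from the combinatorics.
	The geometry (Section~\ref{sec:curves}) involves no vectors: five curves of constant size simulate a matching problem on words in which certain letters may be deleted.
	The combinatorics (Section~\ref{sec:partial}) involves no curves: one word is forced to shift against the other, and the first shift compares a pair of vectors.
	Together they give the lower bound for the partial Fr\'echet distance.
	Padding the two words then gives the bound for the Fr\'echet distance (Section~\ref{sec:frechet}).
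	The results of~\cite{BOS19} on the weak Fr\'echet distance rest on separate arguments, and we do not revisit them.

	Several ingredients come from earlier work.
	From~\cite{BOS19} we take the route via the partial distance, the cyclic repetition of one set of vectors, the encoding of bits by peaks, and the use of small zigzags that can be matched either to a larger zigzag or to a point.
	Our word problem is a case of regular expression matching, and forcing a change of alignment is in the spirit of the reductions of Backurs and Indyk~\cite{BI16} for such problems.
	Blank~\cite{Bla26} also locates the start of a vector by a run of ones that must meet a run of zeros.
	The proof below relies on no lemma from these papers.

\section{Preliminaries}\label{sec:prelim}

	We write~$P=\C{p_1,\dots,p_k}$ for the curve~$[1,k]\to\R$ that interpolates linearly between the vertices~$P(i)=p_i$, and we put~$|P|=k$.
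	Consecutive vertices may coincide.
	The curve~$P\circ Q$ has the vertices of~$P$ followed by those of~$Q$.

	A \emph{matching} of~$P$ and~$Q$ consists of continuous non-decreasing maps~$\phi_1$ and~$\phi_2$ from~$[0,1]$ onto the domains of~$P$ and~$Q$.
	Its \emph{width} is~$\max_t|P(\phi_1(t))-Q(\phi_2(t))|$, and the \emph{Fr\'echet distance}~$\dF(P,Q)$ is the infimum of all widths.
	A \emph{discrete matching} is a sequence of index pairs from~$(1,1)$ to~$(|P|,|Q|)$ in which every step increases one or both indices by one.
	Its width is the largest value~$|p_i-q_j|$ over its pairs~$(i,j)$, and the least such width is the \emph{discrete Fr\'echet distance}~$\ddF(P,Q)$.
	The \emph{partial} distances~$\doF(P,Q)$ and~$\dodF(P,Q)$ are the infima of~$\dF$ and~$\ddF$ between~$P$ and a subcurve of~$Q$; in the discrete case the subcurve starts and ends at vertices.
	Interpolating a discrete matching linearly does not increase its width, so
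	\[
		\doF\leq\dF\leq\ddF\qquad\text{and}\qquad\doF\leq\dodF\text{.}
	\]

\subsection{Orthogonal Vectors}

	An instance of \OV{} consists of lists~$U=(u_0,\dots,u_{n-1})$ and~$V=(v_0,\dots,v_{m-1})$ of vectors in~$\{0,1\}^d$, where~$n,m,d\geq1$.
	It is a \YES-instance if some~$u_i$ and~$v_j$ are orthogonal, that is, if no coordinate~$k$ has~$u_i[k]=v_j[k]=1$.
	Otherwise it is a \NO-instance.

	The theorems of~\cite{BOS19} assume \SETH$'$: for no~$\delta>0$ can satisfiability of CNF formulas on~$r$ variables, with clauses of any width, be decided in time~$2^{(1-\delta)r}$ times a polynomial in the input size.
	We use the same hypothesis.
	Refutations of the bounded-width hypothesis \SETH{} were announced recently, but \SETH$'$ and the hardness of \OV{} remain open~\cite{Chu26,MIT26}.
	The link between the two is standard.

	\begin{lemma}[Williams~\cite{Wil05}; see also~\cite{Bri14}]\label{lem:ov}
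		Fix~$0<\alpha\leq1$ and~$\delta>0$.
		If instances of \OV{} with~$n\leq m$ and~$n=\Theta(m^\alpha)$ can be solved in~$\bigO((nm)^{1-\delta}d^{\bigO(1)})$ time, then \SETH$'$ fails.
	\end{lemma}
	\begin{proof}
		Split the~$r$ variables into a group of~$\lfloor\alpha r/(1+\alpha)\rfloor$ variables and the rest.
		For each assignment to a group, list the vector that has a~$1$ for every clause it does not satisfy.
		The two lists have~$nm=2^r$, and their orthogonal pairs are the satisfying assignments.
	\end{proof}

\subsection{Words with optional letters}

	Let~$x$ be a nonempty word over~$\{0,1\}$ and let~$y$ be a word over~$\{0,1,\star\}$.
	A \emph{thinning} of~$y$ is a word obtained by deleting any subset of its stars.
	We say that~$x$ \emph{fits} a word~$z$ of the same length if~$x_i=1$ implies~$z_i=0$, and we then say that~$x_i$ \emph{faces}~$z_i$.
	Thus a star behaves like a~$1$ that may be left out.
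	Finally,~$x$ \emph{occurs} in~$y$ if it fits a contiguous substring of a thinning of~$y$.

\section{Results}\label{sec:results}

	From an instance of \OV{} we construct, in~$\bigO((n+m)d)$ time, two pairs of one-dimensional curves with the properties in Table~\ref{tab:results}.
	These properties hold unconditionally.
	A~$(3-\e)$-approximation distinguishes distance at most~$1$ from distance at least~$3$, and so decides the instance.
	The resulting lower bounds are Theorems~\ref{thm:partial} and~\ref{thm:main}.
	They hold in every higher dimension too, by placing the curves on a coordinate axis.

	\begin{table}[h]
	\caption{The two pairs of curves. All vertices are integers between~$-4$ and~$5$.\label{tab:results}}
	\centering
	\begin{tabular}{ r | c c c c }
		 & first curve & second curve & \YES-instance & \NO-instance\\
		\hline
		partial Fr\'echet & $\Theta(nd)$ & $\Theta((n+m)d)$ & $\doF\leq\dodF\leq1$ & $3\leq\doF\leq\dodF$\\
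		Fr\'echet & $\Theta((n+m)d)$ & $\Theta((n+m)d)$ & $\dF\leq\ddF\leq1$ & $3\leq\dF\leq\ddF$
	\end{tabular}
	\end{table}

\section{From words to curves}\label{sec:curves}

	We assign a curve to each letter as follows (see Figure~\ref{fig:letters}), where~$W=\C{0,1,-1,0}$.
	\begin{align*}
		P_0 &= W\circ\C{0,3,-3,0} & Q_0 &= \C{0,4,-4,0}\\
		P_1 &= W\circ\C{0,5,-3,0} & Q_1 &= \C{0,2,-4,0}\\
		    &                     & Q_\star &= \C{0,2,-2,0}
	\end{align*}
	For words~$x$ and~$y$, let~$P_x=P_{x_1}\circ\dots\circ P_{x_{|x|}}$ and~$Q_y=Q_{y_1}\circ\dots\circ Q_{y_{|y|}}$.
	The purpose of~$W$ is to absorb a deleted star.

	\begin{figure}[h]\centering
		\begin{tikzpicture}[x=.3cm,y=.25cm,line join=round]
			\foreach \h in {-4,...,5} {\draw[gray,dotted] (-1,\h) -- (34,\h);}
			\foreach \h in {-4,-2,0,2,4} {\node[left] at (-1,\h) {\scriptsize$\h$};}
			\draw[blue,thick] (0,0) -- (.5,1) -- (1.5,-1) -- (2,0) -- (3,3) -- (5,-3) -- (6,0);
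			\draw[blue,thick] (8,0) -- (8.5,1) -- (9.5,-1) -- (10,0) -- (11,5) -- (13,-3) -- (14,0);
			\draw[red,thick] (17,0) -- (18,4) -- (20,-4) -- (21,0);
			\draw[red,thick] (23,0) -- (24,2) -- (26,-4) -- (27,0);
			\draw[red,thick] (29,0) -- (30,2) -- (32,-2) -- (33,0);
			\node at (3,-5.5) {$P_0$};
			\node at (11,-5.5) {$P_1$};
			\node at (19,-5.5) {$Q_0$};
			\node at (25,-5.5) {$Q_1$};
			\node at (31,-5.5) {$Q_\star$};
		\end{tikzpicture}
		\caption{The five letters, drawn with their parameter running from left to right.\label{fig:letters}}
	\end{figure}

	\begin{lemma}\label{lem:upper}
		Let~$y$ have no two adjacent stars, and let~$z$ be a thinning of~$y$ that keeps the last letter.
		If~$x$ fits~$z$, then~$\ddF(P_x,Q_y)\leq1$.
	\end{lemma}
	\begin{proof}
		Cut~$y$ after every letter that is kept.
		The~$i$-th piece is then~$z_i$ or~$\star z_i$, and we match its curve to~$P_{x_i}=W\circ\C{0,3+2x_i,-3,0}$.
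		If the piece is~$\star z_i$, match~$W$ to~$Q_\star$ vertex by vertex.
		Otherwise match all of~$W$ to the first vertex~$0$ of~$Q_{z_i}$.
		Then match~$\C{0,3+2x_i,-3,0}$ to~$Q_{z_i}$ vertex by vertex.
		All matched vertices are within distance~$1$, because the vertex~$5$ appears only if~$x_i=1$, in which case~$z_i=0$ and it is matched to~$4$.
	\end{proof}

	\begin{lemma}\label{lem:lower}
		If~$\doF(P_x,Q_y)<3$, then~$x$ occurs in~$y$.
	\end{lemma}
	\begin{proof}
		Fix a matching of width less than~$3$ between~$P_x$ and a subcurve of~$Q_y$, and let~$p(t)$ and~$q(t)$ be the points matched at time~$t$.
		Call the part~$Q_{y_j}$ of~$Q_y$ \emph{loop~$j$}.
		Each loop is first positive, with a peak of height at least~$2$, and then negative.

		For~$1\leq i\leq k=|x|$, choose times~$s_i<t_i$ at which~$p$ is at the vertices~$3+2x_i$ and~$-3$ of the~$i$-th letter of~$P_x$.
		Then~$q(s_i)>2x_i\geq0$ and~$q(t_i)<0$.
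		Let~$g(i)$ and~$f(i)$ be the loops that~$q$ is in at times~$s_i$ and~$t_i$, respectively.
		Within a loop~$q$ cannot pass from negative to positive, so
		\begin{equation}\label{eq:chain}
			g(1)\leq f(1)<g(2)\leq f(2)<\dots<g(k)\leq f(k)\text{.}
		\end{equation}

		We claim that \emph{every~$j$ with~$g(1)\leq j\leq f(k)$ and~$y_j\neq\star$ is a value of~$f$}.
		We may assume that~$j<f(k)$.
		Then~$q$ visits the vertex~$-4$ of loop~$j$ at some time~$t$, and~$p(t)<-1$.
		Hence at time~$t$ the point~$p$ is on an edge incident to a vertex~$-3$, say that of the~$i$-th letter, and~$p$ stays below~$-1$ between the times~$t$ and~$t_i$.
		In this period~$q$ stays below~$2$, so it passes no peak.
		As~$q(t)$ and~$q(t_i)$ are both negative, they lie in the same loop, that is,~$j=f(i)$.

		By the claim,~$y_{f(1)}y_{f(2)}\cdots y_{f(k)}$ is a contiguous substring of a thinning of~$y$.
		To see that~$x$ fits it, let~$x_i=1$.
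		Then~$q(s_i)>2$, which forces~$y_{g(i)}=0$.
		So~$g(i)$ is a value of~$f$, and by~\eqref{eq:chain} it equals~$f(i)$.
		Thus~$y_{f(i)}=0$.
	\end{proof}

\section{Partial Fr\'echet distance}\label{sec:partial}

	We encode vectors by the following words, both of length~$5d+5$.
	Parentheses only indicate groups of five letters.
	\begin{align*}
		X_u &= (0\,0\,u[1]\,0\,0)\cdots(0\,0\,u[d]\,0\,0)\;00000\\
		Y_v &= {\star}\;(1\,0\,v[1]\,0\,1)\cdots(1\,0\,v[d]\,0\,1)\;0000
	\end{align*}
	Given~$(U,V)$, define the \emph{blocks}~$B_h=Y_{v_{h\bmod m}}$ and the words
	\begin{align*}
		x &= 1111\;X_{u_0}X_{u_1}\cdots X_{u_{n-1}}\;1\\
		y &= 0000\;B_0B_1\cdots B_{n+m-1}\text{.}
	\end{align*}
	Observe that
	\begin{equation}\label{eq:letters}
		\text{letter~$5k-2$ of~$X_u$ is~$u[k]$, and letters~$5k-2$, $5k-1$, $5k$ of~$Y_v$ are~$0$, $v[k]$, $0$.}
	\end{equation}
	All other letters of~$X_u$ are zeros.
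	Hence a shift by zero or two letters is harmless, whereas a shift by one letter compares~$u$ with~$v$.
	The leading~$1111$ of~$x$ makes the initial shift zero, and the final~$1$ prevents the shift from remaining zero.

\subsection{Yes-instance}

	\begin{lemma}\label{lem:yes}
		For a \YES-instance,~$x$ occurs in~$y$.
	\end{lemma}
	\begin{proof}
		Let~$u_i$ and~$v_j$ be orthogonal and let~$h=(j-i)\bmod m$, so that~$B_{h+i}=Y_{v_j}$ and~$h+n\leq n+m-1$.
		Delete the stars of~$B_{h+i}$ and~$B_{h+i+1}$, and place~$x$ so that~$1111$ faces the four zeros preceding~$B_h$.
		We check the remaining ones of~$x$.

		The letter~$u_\ell[k]$ of~$X_{u_\ell}$ faces letter~$5k-2+r$ of~$B_{h+\ell}$, counted before deletion, where~$r$ is the number of stars deleted from~$B_h,\dots,B_{h+\ell}$.
		For~$\ell<i$ we have~$r=0$ and for~$\ell>i$ we have~$r=2$, so by~\eqref{eq:letters} it faces a~$0$.
		For~$\ell=i$ we have~$r=1$, so~$u_i[k]$ faces~$v_j[k]$, which is~$0$ whenever~$u_i[k]=1$.
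		After both deletions, the final~$1$ of~$x$ faces the third letter of~$B_{h+n}$, which is a~$0$.
	\end{proof}

\subsection{No-instance}

	\begin{lemma}\label{lem:no}
		For a \NO-instance,~$x$ does not occur in~$y$.
	\end{lemma}
	\begin{proof}
		Suppose that it does.
		Every group of five letters in a block begins and ends with a~$1$.
		So in any thinning of~$y$, four consecutive zeros appear only directly before a block or at the very end.
		Hence~$1111$ faces the four zeros preceding some block~$B_h$.

		If none of the stars of~$B_h,\dots,B_{h+n-1}$ is deleted, then~$X_{u_0}\cdots X_{u_{n-1}}$ faces exactly these blocks.
		The final~$1$ of~$x$ then faces the first remaining letter of~$B_{h+n}$, which is~$\star$ or~$1$.
		This is impossible, so there is a least~$i\leq n-1$ for which the star of~$B_{h+i}$ is deleted.
		Then~$X_{u_i}$ starts at the second letter of~$B_{h+i}$, and this block has no other star.
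		By~\eqref{eq:letters}, each~$u_i[k]$ faces~$v_j[k]$, where~$j=(h+i)\bmod m$.
		So~$u_i$ and~$v_j$ are orthogonal, a contradiction.
	\end{proof}

	\begin{corollary}\label{cor:partial}
		We have~$\dodF(P_x,Q_y)\leq1$ for a \YES-instance and~$\doF(P_x,Q_y)\geq3$ for a \NO-instance.
	\end{corollary}
	\begin{proof}
		For a \YES-instance, take the occurrence from Lemma~\ref{lem:yes} and apply Lemma~\ref{lem:upper} to the substring of~$y$ from the first to the last letter that~$x$ faces.
		For a \NO-instance, combine Lemmas~\ref{lem:lower} and~\ref{lem:no}.
	\end{proof}

	\noindent
	By a \emph{polynomial restriction} of~$1\leq|P|\leq|Q|$ we mean the additional requirement that~$|Q|^{\alpha-\eta}\leq|P|\leq|Q|^{\alpha+\eta}$, for constants~$0<\alpha\leq1$ and~$\eta>0$.

	\begin{theorem}\label{thm:partial}
		Let~$\e,\delta>0$ and fix a polynomial restriction of~$1\leq|P|\leq|Q|$.
		Assuming \SETH$'$, neither~$\doF(P,Q)$ nor~$\dodF(P,Q)$ can be~$(3-\e)$-approximated for one-dimensional curves in~$\bigO((|P||Q|)^{1-\delta})$ time.
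	\end{theorem}
	\begin{proof}
		Take an instance as in Lemma~\ref{lem:ov}.
		If~$d>m^{\eta/2}$, testing all pairs takes~$d^{\bigO(1)}$ time.
		Otherwise the sizes~$|P_x|=\Theta(m^\alpha d)$ and~$|Q_y|=\Theta(md)$ obey the restriction for large~$m$, where we repeat the last vertex of~$Q_y$ if needed to ensure~$|P_x|\leq|Q_y|$.
		By Corollary~\ref{cor:partial}, the approximation algorithm would decide the instance in time~$\bigO(md+(nmd^2)^{1-\delta})$.
		Since~$m=\bigO((nm)^{1/(1+\alpha)})$, Lemma~\ref{lem:ov} applies.
	\end{proof}

\section{Fr\'echet distance}\label{sec:frechet}

	To match the curves in their entirety, we pad the words of Section~\ref{sec:partial}.
	With~$N=|y|$, let
	\[
		x'=0^{2N}\;x\;0^{2N}\qquad\text{and}\qquad y'=({\star}1)^N\;y\;({\star}1)^N\text{.}
	\]

	\begin{lemma}\label{lem:full}
		We have~$\ddF(P_{x'},Q_{y'})\leq1$ for a \YES-instance and~$\dF(P_{x'},Q_{y'})\geq3$ for a \NO-instance.
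	\end{lemma}
	\begin{proof}
		For a \YES-instance, Lemma~\ref{lem:yes} gives a thinning of~$y$ with a substring that~$x$ fits.
		Let~$a\leq N$ and~$b\leq N$ be the numbers of letters before and after this substring.
		Delete in addition~$a$ stars from the left padding of~$y'$ and~$b$ stars from the right padding.
		Now exactly~$2N$ letters lie on each side of the substring, so~$x'$ fits this thinning of~$y'$.
		Since~$y'$ has no adjacent stars and ends in~$1$, Lemma~\ref{lem:upper} applies.

		Conversely, if~$\dF(P_{x'},Q_{y'})<3$, then by Lemma~\ref{lem:lower} the word~$x'$ occurs in~$y'$, and hence so does~$x$.
		The first and last letters of~$x$ are ones, and the padding of~$y'$ contains no zeros.
		So~$x$ occurs in~$y$, and by Lemma~\ref{lem:no} we have a \YES-instance.
	\end{proof}

	\begin{theorem}\label{thm:main}
		Let~$\e,\delta>0$.
		Assuming \SETH$'$, neither~$\dF(P,Q)$ nor~$\ddF(P,Q)$ can be $(3-\e)$-approximated for one-dimensional curves in~$\bigO((|P|+|Q|)^{2-\delta})$ time.
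	\end{theorem}
	\begin{proof}
		We may assume that~$\delta\leq1$.
		For~$m=\Theta(n)$, the curves~$P_{x'}$ and~$Q_{y'}$ have~$\Theta(nd)$ vertices and can be written down in linear time.
		By Lemma~\ref{lem:full} and~$\dF\leq\ddF$, such an algorithm would solve \OV{} in~$\bigO((nd)^{2-\delta})$ time.
		Now apply Lemma~\ref{lem:ov} with~$\alpha=1$.
	\end{proof}

\section{Discussion}

	The hardness of the Fr\'echet distance on the line can be traced to one feature: a curve may skip designated letters of the other.
	The two limits of our construction are inherent.
	The factor~$3$ is attained by the algorithm of~\cite{HO26}.
	The padding makes the two curves comparable in size, and for the continuous distance the algorithm of~\cite{BD24} excludes an analogue of Theorem~\ref{thm:partial} for imbalanced curves.
	Since Lemmas~\ref{lem:upper} and~\ref{lem:lower} do not refer to vectors, other lower bounds for matching words with optional letters may be transferred to curves in the same way.

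\begin{thebibliography}{10}

\bibitem{AG95}
Helmut Alt and Michael Godau.
\newblock Computing the {F}r\'echet distance between two polygonal curves.
\newblock {\em Internat. J. Comput. Geom. Appl.}, 5(1--2):75--91, 1995.

\bibitem{BI16}
Arturs Backurs and Piotr Indyk.
\newblock Which regular expression patterns are hard to match?
\newblock In {\em Proc. 57th Sympos. Found. Comput. Sci. (FOCS)}, 2016. arXiv:1511.07070.

\bibitem{Bla26}
Lotte Blank.
\newblock Fr\'echet distance in the imbalanced case.
\newblock In {\em Proc. 42nd Sympos. Comput. Geom. (SoCG)}, 2026. arXiv:2602.09551.

\bibitem{BD24}
Lotte Blank and Anne Driemel.
\newblock A faster algorithm for the {F}r\'echet distance in 1{D} for the imbalanced case.
\newblock In {\em Proc. 32nd European Sympos. Algorithms (ESA)}, 2024. arXiv:2404.18738.

\bibitem{Bri14}
Karl Bringmann.
\newblock Why walking the dog takes time: {F}r\'echet distance has no strongly subquadratic algorithms unless {SETH} fails.
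\newblock In {\em Proc. 55th Sympos. Found. Comput. Sci. (FOCS)}, pages 661--670, 2014.

\bibitem{BM16}
Karl Bringmann and Wolfgang Mulzer.
\newblock Approximability of the discrete {F}r\'echet distance.
\newblock {\em J. Comput. Geom.}, 7(2):46--76, 2016.

\bibitem{BOS19}
Kevin Buchin, Tim Ophelders, and Bettina Speckmann.
\newblock {SETH} says: Weak {F}r\'echet distance is faster, but only if it is continuous and in one dimension.
\newblock In {\em Proc. 30th Sympos. Discrete Algorithms (SODA)}, 2019. arXiv:1807.08699.

\bibitem{CH26}
Timothy~M. Chan and Isaac~M. Hair.
\newblock Shaving two logs for discrete and continuous {F}r\'echet distance.
\newblock arXiv:2610.16360, 2026.

\bibitem{Chu26}
Nikolai Chukhin.
\newblock Exhaustive search is hard to beat in constant depth for hyperclique and orthogonal vectors.
\newblock arXiv:2611.06231, 2026.

\bibitem{EM94}
Thomas Eiter and Heikki Mannila.
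\newblock Computing discrete {F}r\'echet distance.
\newblock Technical Report CD-TR 94/64, Technical University of Vienna, 1994.

\bibitem{HO26}
Thijs van~der Horst and Tim Ophelders.
\newblock A strongly-subquadratic $(3+\varepsilon)$-approximation for the {F}r\'echet distance for paths in metric spaces.
\newblock arXiv:2607.08893, 2026.

\bibitem{MIT26}
MIT Hardness Group, Josh Brunner, Erik~D. Demaine, Fabian Frei, Timothy Gomez, Markus Hecher, Jeffery Li, and Jayson Lynch.
\newblock {ETH} is dead, long live {SH}.
\newblock arXiv:2611.02650, 2026.

\bibitem{Wil05}
Ryan Williams.
\newblock A new algorithm for optimal 2-constraint satisfaction and its implications.
\newblock {\em Theoret. Comput. Sci.}, 348(2--3):357--365, 2005.

\end{thebibliography}
\end{document}
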